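\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Elliptic Curves over $\Q(T)$ of Rank $6$: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arms, Lozano-Robledo and Miller that certain rational elliptic surfaces, quadratic in $T$, have rank exactly $6$ over $\Q(T)$. Both bounds on the rank are read off from the degree in $T$ of a norm $u^2-fv^2$. No point counts, heights or intersection theory are needed, and finite generation comes out of the proof. The method also determines exactly which choices of parameters give rank $6$.
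\end{abstract}

\maketitle

\section{Introduction}

Let $a,b,c,A,B,C,D$ be integers, and let $\E$ be the curve over $\Q(T)$ given by
\begin{equation}\label{eq:curve}
\begin{aligned}
y^2\ =\ f(x,T)\ &=\ x^3T^2+2g(x)T-h(x),\\
g(x)\ &=\ x^3+ax^2+bx+c,\\
h(x)\ &=\ (A-1)x^3+Bx^2+Cx+D.
\end{aligned}
\end{equation}
Arms, Lozano-Robledo and Miller \cite[Theorem 2.1 and Remark 2.2]{ALM} showed that for an explicit choice of these integers, and for infinitely many others, $\E$ is a rational elliptic surface of rank exactly $6$ over $\Q(T)$. Our purpose is to reprove this by elementary means (Theorem \ref{thm:main}).

We first recall the other approaches. The proof in \cite{ALM} evaluates sums of Legendre symbols over the fibers modulo $p$. It then applies the Prime Number Theorem and the rank formula of Rosen and Silverman \cite{RS}, which rests on Tate's conjecture for rational surfaces. Battistoni, Bettin and Delaunay \cite{BBD} and Sadek \cite{Sa} apply the same formula to more general curves quadratic in $T$. Koll\'ar and Mella \cite{KM} study such curves as families of conics over the $x$-line. The work closest to ours is that of Zingali Meira \cite{ZM}, who shows that the points coming from singular conics generate a subgroup of finite index, and recovers the theorem of \cite{ALM}. His tools are the N\'eron--Severi lattice, the classification of the singular fibers of both fibrations, and the Shioda--Tate formula. Chen, Im, Miller and Pradhan \cite{CIMP} treat the related curves $y^2=xT^2+b(x)T+c(x)$ in any genus, both by counting points and by Mordell--Weil lattices (see \cite{Sh}). Their hypothesis that no signed sum of certain square roots vanishes is the analogue of our condition \eqref{eq:signs}.

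Our method stays on the curve $\E$, and the one result on elliptic curves that it relies on is the description of the group law by divisors (see \cite[Corollary III.3.5 and Proposition II.5.8]{Si}).

\begin{thm}[Abel]\label{thm:abel}
Let $E$ be an elliptic curve with origin $O$ over a field $K$ of characteristic zero. Points $Q_1,\dots,Q_n\in E(\overline K)$ have sum $O$ if and only if $(Q_1)+\dots+(Q_n)-n(O)$ is the divisor of a function. If the $Q_j$ lie in $E(K)$, the function may be taken in $K(E)$.
\end{thm}

The rest is Gauss's lemma and linear algebra. We show that six evident points are independent, and that twice any point is a combination of them. We need neither a smooth model of the surface nor the Mordell--Weil theorem. The two $43$-digit discriminants computed in \cite{ALM} are replaced by the observation that
\[
\pm1\pm\tfrac12\pm\tfrac13\pm\tfrac14\pm\tfrac15\pm\tfrac16\ \neq\ 0.
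\]

The curves and their constants are those of \cite{ALM}, and the six points appear in \cite{ALM,ZM}. Our argument can be viewed as a hands-on form of a classical technique, the computation of the class group of a double plane by localization (Nagata's theorem; see \cite{Fo} for examples). The dimension count in \S\ref{sec:upper} is a function field version of Thue's lemma on small solutions of congruences.

For the construction over number fields see \cite{MMRSY}, and for higher genus see \cite{HKLLM,CIMP}.

\section{Rational Surfaces of Rank $6$ over $\Q(T)$}

\subsection{Idea of the Proof}

Completing the square in $T$ gives
\begin{equation}\label{eq:square}
x^3f\ =\ W^2-\Delta(x),\qquad W(x,T)\ =\ x^3T+g(x),\qquad \Delta\ =\ g^2+x^3h.
\end{equation}
Call $a,\dots,D$ \emph{admissible} if $c\neq0$ and $\Delta$ has six distinct roots $\rho_1^2,\dots,\rho_6^2$, with the $\rho_i$ positive and rational. We assume this throughout; examples are given in \S\ref{sec:constants}. By \eqref{eq:square}, the points
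\[
P_i\ =\ \bigl(\rho_i^2,\ W(\rho_i^2,T)/\rho_i^3\bigr),\qquad 1\le i\le 6,
\]
lie on $\E$ and are defined over $\Q(T)$.

We work over $K=\CC(T)$. As a quadratic in $T$, the polynomial $f$ has coprime coefficients (since $c\neq0$) and non-square discriminant $4\Delta$. By Gauss's lemma it is irreducible in $\CC[x,T]$, and so it is an irreducible cubic in $K[x]$. Hence $\E$ is an elliptic curve, with origin $O$ at infinity, and $\E(K)$ has no point of order $2$. Let $\Lambda$ be the subgroup generated by the $P_i$.

Let $\phi=u+vy\neq0$, with $u,v\in K[x]$, have zeros $Q_1,\dots,Q_n$, listed with multiplicity. Then
\begin{equation}\label{eq:norm}
Q_1+\dots+Q_n\ =\ O,\qquad N(\phi)\ :=\ u^2-fv^2\ =\ \lambda\prod_{j=1}^n\bigl(x-x(Q_j)\bigr)
\end{equation}
for some $\lambda\in K^*$. Conversely, any list of affine points of $\E(K)$ with sum $O$ is the list of zeros of such a $\phi$. This is a standard consequence of Theorem \ref{thm:abel} (see Appendix \ref{sec:app}).

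The idea is to clear denominators and study $N(\phi)$ as a polynomial in both variables. For $u,v\in\CC[x,T]$ it has two properties.
\begin{enumerate}
\item[(N1)] \emph{We have $\deg_TN(\phi)=\max(2\deg_Tu,\ 2\deg_Tv+2)$,} where $\deg 0=-\infty$. Indeed, if the leading terms of $u^2$ and $fv^2$ cancelled, then $x^3$ would be a square in $\CC(x)$.
\item[(N2)] \emph{If $N(\phi)$ vanishes identically on a line $x=\xi$ or $T=\tau$, but $u$ and $v$ do not both do so, then $f$ is a square on that line.} Indeed, $u^2=fv^2$ there, which forces $v\neq0$ and $f=(u/v)^2$.
\end{enumerate}
We therefore need to know on which lines $f$ is a square. The relevant condition is
\begin{equation}\label{eq:signs}
\pm\frac1{\rho_1}\pm\dots\pm\frac1{\rho_6}\ \neq\ 0\quad\text{for every choice of signs.}
\end{equation}

\begin{lem}\label{lem:lines}
Let $\xi,\tau\in\CC$.
\begin{enumerate}
\item[(a)] If $f(\xi,T)$ is a square in $\CC(T)$, then $\xi=\rho_i^2$ for some $i$.
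\item[(b)] If \eqref{eq:signs} holds, then $f(x,\tau)$ is not a square in $\CC(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
A polynomial which is the square of a rational function is the square of a polynomial. In (a), the discriminant $4\Delta(\xi)$ must therefore vanish. For (b), suppose that $f(x,\tau)=s(x)^2$, and put
\[
F(z)\ =\ W(z^2,\tau)-z^3s(z^2).
\]
By \eqref{eq:square}, $F(z)F(-z)=\Delta(z^2)$. So $F$ has degree $6$, and its roots consist of one number from each pair $\pm\rho_i$. As $F$ has no linear term, the reciprocals of its roots sum to zero. This contradicts \eqref{eq:signs}.
\end{proof}

\subsection{The Rank Is at Least $6$}

\begin{lem}\label{lem:lower}
If \eqref{eq:signs} holds, then $P_1,\dots,P_6$ are linearly independent.
\end{lem}

\begin{proof}
A non-trivial relation gives a non-empty list of points $\pm P_i$ with sum $O$, in which no $P_i$ occurs with both signs. Let $\phi=u+vy$ have this list of zeros. Scale $\phi$ by an element of $K^*$ so that the coefficients of $u$ and $v$ are polynomials in $T$ with no common root.

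The factor $\lambda$ in \eqref{eq:norm} is the leading coefficient of $N(\phi)$ in $x$, so it lies in $\CC[T]$. By (N2) and Lemma \ref{lem:lines}(b) it has no root, and so is constant. Thus $N(\phi)$ does not involve $T$, and (N1) gives $v=0$. But then the zeros of $\phi=u$ are stable under $(x,y)\mapsto(x,-y)$, contrary to the choice of the list.
\end{proof}

\subsection{The Rank Is at Most $6$}\label{sec:upper}

We now exchange the roles of the variables, and take $\CC(x)$ as the field of scalars.

\begin{lem}\label{lem:upper}
For every $P\in\E(K)$ we have $2P\in\Lambda$.
\end{lem}

\begin{proof}
We may assume $P=(x_0,y_0)$ is affine. If $x_0\in\CC$, then $P=\pm P_i$ for some $i$ by Lemma \ref{lem:lines}(a). Otherwise write $x_0=\alpha(T)/\beta(T)$ in lowest terms, and put
\[
\pi\ =\ \beta(T)x-\alpha(T),\qquad d\ =\ \deg_T\pi\ \ge\ 1.
\]
Then $x_0$ is transcendental over $\CC$, and $[K:\CC(x_0)]\le d$ because $\pi(x_0,T)=0$.

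Let $\OO$ be the local ring of $\E/K$ at $P$, with maximal ideal $\mm$. No non-zero element of $\CC[x]$ vanishes at $P$, so $\OO$ contains the field $\CC(x)$. Both $\OO/\mm$ and $\mm/\mm^2$ are one-dimensional over $K$, with $x$ acting as $x_0$. Hence $\OO/\mm^2$ has dimension at most $2d$ over $\CC(x)$. Some non-trivial $\CC(x)$-linear combination $\phi=u+vy$ of the $2d+1$ functions
\[
1,\ T,\ \dots,\ T^d,\qquad y,\ Ty,\ \dots,\ T^{d-1}y
\]
therefore vanishes at least twice at $P$. Scale $\phi$ so that its $2d+1$ coefficients are polynomials in $x$ with no common root.

By \eqref{eq:norm}, $N(\phi)$ is non-zero and divisible by $\pi^2$ in $K[x]$, and hence in $\CC[x,T]$ by Gauss's lemma. By (N1), $\deg_TN(\phi)\le 2d=\deg_T\pi^2$. Thus
\[
N(\phi)\ =\ \pi^2\,r(x),\qquad r\in\CC[x].
\]
By (N2) and Lemma \ref{lem:lines}(a), each root of $r$ is one of the $\rho_i^2$. So by \eqref{eq:norm} the zeros of $\phi$ are $P$, $P$ and some points $\pm P_i$. Their sum is $O$, whence $2P\in\Lambda$.
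\end{proof}

\subsection{Choosing the Constants $a,\dots,D$}\label{sec:constants}

Let $\rho_1,\dots,\rho_6$ be distinct positive integers, and write $\prod_i(x-\rho_i^2)=x^6+R_5x^5+\dots+R_0$. Following \cite{ALM}, set
\begin{equation}\label{eq:constants}
\begin{gathered}
A=64R_0^3,\qquad c=8R_0^2,\qquad b=4R_0R_1,\qquad a=4R_0R_2-R_1^2,\\
B=R_5A-2a,\qquad C=R_4A-a^2-2b,\qquad D=R_3A-2ab-2c.
\end{gathered}
\end{equation}
Substituting in
\begin{align*}
\Delta\ =\ Ax^6&+(B+2a)x^5+(C+a^2+2b)x^4+(D+2ab+2c)x^3\\
&+(b^2+2ac)x^2+2bcx+c^2
\end{align*}
gives $\Delta=A\prod_i(x-\rho_i^2)$, so these integers are admissible.

For any prime $p\ge5$, condition \eqref{eq:signs} holds for
\begin{equation}\label{eq:family}
(\rho_1,\dots,\rho_6)\ =\ (1,2,3,4,p,6),
\end{equation}
since exactly one term has $p$ in its denominator. The case $p=5$ is the explicit curve of \cite{ALM}:
\[
\begin{aligned}
a&=16660111104, &\qquad A&=8916100448256000000,\\
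b&=-1603174809600, & B&=-811365140824616222208,\\
c&=2149908480000, & C&=26497490347321493520384,\\
&& D&=-343107594345448813363200.
\end{aligned}
\]
We can now state the result.

\begin{thm}\label{thm:main}
Let $a,b,c,A,B,C,D$ be admissible integers for which \eqref{eq:signs} holds; for instance, those given by \eqref{eq:constants} and \eqref{eq:family} for any prime $p\ge5$. Then the curve $\E$ of \eqref{eq:curve} has rank exactly $6$ over $\Q(T)$, and in fact $\E(\Q(T))\cong\Z^6$. It is a rational elliptic surface over $\Q$, with Weierstrass form
\begin{equation}\label{eq:weier}
Y^2\ =\ X^3+(2aT-B)X^2+(2bT-C)LX+(2cT-D)L^2,
\end{equation}
where $L=T^2+2T-A+1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lower}, $\E(\Q(T))$ contains $\Lambda\cong\Z^6$. As there is no point of order $2$, Lemma \ref{lem:upper} shows that doubling embeds $\E(\Q(T))$ in $\Lambda$. Hence $\E(\Q(T))\cong\Z^6$.

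We have $f=Lx^3+(2aT-B)x^2+(2bT-C)x+(2cT-D)$, so putting $X=Lx$ and $Y=Ly$ gives \eqref{eq:weier}.

For rationality, put $V=xy$. By \eqref{eq:square}, the function field $\Q(x,T,y)=\Q(x,W,V)$ of the surface is that of the smooth conic $W^2-xV^2=\Delta(x)$ over $\Q(x)$. Write
\[
c\prod_{i=1}^6(1-z/\rho_i)\ =\ W_0(z^2)+zV_0(z^2),\qquad W_0,V_0\in\Q[x].
\]
Multiplying by the same identity at $-z$ gives $W_0^2-xV_0^2=c^2\prod_i(1-x/\rho_i^2)=\Delta$. The conic thus has a $\Q(x)$-point, and projection from this point shows that the surface is rational over $\Q$.
\end{proof}

\begin{rek}
The choices \eqref{eq:family} give infinitely many curves up to isomorphism over $\Q(T)$. The discriminant of \eqref{eq:weier} is a non-zero polynomial of degree at most $10$, and an isomorphism multiplies it by a twelfth power. Isomorphic curves of this form therefore have discriminants with the same roots. One of these is the root $-1+\sqrt A$ of $L$, which tends to infinity with $p$.
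\end{rek}

\section{When the Six Points Are Dependent}

The proof of Theorem \ref{thm:main} is complete. We add that nothing was lost by assuming \eqref{eq:signs}: the theorem covers every admissible choice of rank $6$.

\begin{thm}
If $a,\dots,D$ are admissible and \eqref{eq:signs} fails, then $\E$ has rank at most $5$, even over $\CC(T)$.
\end{thm}

\begin{proof}
Suppose $\sum_i\epsilon_i/\rho_i=0$ with $\epsilon_i=\pm1$. Then $c\prod_i(1-\epsilon_iz/\rho_i)$ has no linear term, so it equals $w(z^2)-z^3s(z^2)$ for polynomials $w,s$ with $\deg w=3$ and $w(0)=c$. As before, $w^2-x^3s^2=\Delta$. Hence $x^3$ divides $(w-g)(w+g)$. The second factor is $2c\neq0$ at $x=0$, so $w=g+\tau x^3=W(x,\tau)$ for some $\tau\in\Q$. By \eqref{eq:square}, $f(x,\tau)=s^2$. With $t=T-\tau$ we then have $f=s^2+2wt+x^3t^2$, and so
\[
N(s^2+wt-sy)\ =\ t^2(w^2-x^3s^2)\ =\ t^2\Delta(x).
\]
By \eqref{eq:norm} there is a relation $\pm P_1\pm\dots\pm P_6=O$. Lemma \ref{lem:upper}, which does not use \eqref{eq:signs}, now bounds the rank by $5$.
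\end{proof}

For example, $1=\frac12+\frac14+\frac17+\frac1{14}+\frac1{28}$. The admissible constants arising from $(\rho_1,\dots,\rho_6)=(1,2,4,7,14,28)$ therefore do not give rank $6$.

\appendix

\section{Zeros and Norms}\label{sec:app}

We deduce \eqref{eq:norm} and its converse from Theorem \ref{thm:abel}. The function $\phi=u+vy$ has no pole away from $O$, so its divisor is $\sum_j(Q_j)-n(O)$, and $\sum_jQ_j=O$. Its conjugate $u-vy$ has divisor $\sum_j(-Q_j)-n(O)$, while $x-x(Q)$ has divisor $(Q)+(-Q)-2(O)$. Thus $N(\phi)$ and $\prod_j(x-x(Q_j))$ have the same divisor. Their ratio is a non-zero constant $\lambda$, which lies in $K$ as it is the leading coefficient of $N(\phi)$.

Conversely, if affine points $Q_1,\dots,Q_n\in\E(K)$ have sum $O$, then some $\phi\in K(\E)$ has divisor $\sum_j(Q_j)-n(O)$. Being regular on the affine curve, $\phi$ lies in the coordinate ring $K[x]+K[x]y$.

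\end{document}
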